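\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tail}{{k+1:\infty}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{A Short Proof of the Risk Bound for Kernel Ridge Regression\\ under Weak Moment Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
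\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Gavrilopoulos, Lecu\'e and Shang, which bounds the estimation error of Kernel Ridge Regression (KRR) at every regularization level $\lambda\ge0$ under $4+\epsilon$ moments. The rate is unchanged and fewer assumptions are needed. The probability estimate is at least as good, once a misprint in the original statement is corrected.

The proof uses two tools: 1. A bound on the off-diagonal part of a heavy-tailed Gram matrix, obtained without nets by deleting one index at a time and integrating a product of linear forms over the sphere. 2. A lower isomorphy inequality on the whole Reproducing Kernel Hilbert Space.
\end{abstract}

\section{Introduction}

Let $\cH$ be a Reproducing Kernel Hilbert Space (RKHS) of functions on a probability space $(\Omega,\mu)$. We observe $Y_i=f^*(X_i)+\xi_i$ for $i\le N$, where $f^*\in\cH$, the $X_i$ are independent with law $\mu$, and the $\xi_i$ are noise variables. For $\lambda\ge0$, the KRR estimator is
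\begin{equation}\label{eq:KRR}
\hat f_\lambda\in\argmin_{f\in\cH}\Big(\sum_{i=1}^N(f(X_i)-Y_i)^2+\lambda\norm f_\cH^2\Big),
\end{equation}
where the minimizer of least norm is taken when $\lambda=0$. Gavrilopoulos, Lecu\'e and Shang \cite[Theorem 3]{GLS} proved that $\norm{\hat f_\lambda-f^*}_{L_2}$ obeys, with high probability, the rate known for Gaussian features. Their theorem allows features that are dependent and non-centered, with slightly more than four moments.

\paragraph{Where the difficulty lies} The proof in \cite{GLS} needs three logarithm-free bounds on operator norms of heavy-tailed random matrices. The first is a Dvoretzky--Milman theorem, proved with the sparsifying lemma, the multi-scale nets and the sample coloring of \cite{Tik}. The other two come from \cite{GLPT} through \cite{TB}. These bounds and a lower-tail estimate for sample covariances then enter a localization argument with two radii and four cases.

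\subsection{Our contributions}

\begin{enumerate}
\item \textbf{We prove the theorem of \cite{GLS} from textbook inequalities alone} (Theorem~\ref{theo:main}). These are symmetrization, contraction, the Efron--Stein inequality and Whittle's moment bound for quadratic forms. No result on random matrices is quoted.
\item Only one operator norm estimate is needed (Theorem~\ref{theo:gram}). Its proof takes one page and involves no nets, chaining, sparsification or coloring.
\item The localization argument is replaced by a few lines of linear algebra. They use only \emph{lower} bounds on the design, namely Corollary~\ref{cor:DM} and Proposition~\ref{prop:iso}.
\item Two of the three diagonal concentration assumptions of \cite{GLS} are dropped. The third is needed only for small $\lambda$.
\end{enumerate}
One term of the failure probability printed in \cite[Theorem 3]{GLS} omits $\lambda$. We obtain the term that is actually derived in that paper, and Remark~\ref{rem:misprint} shows that the printed one cannot hold in general.

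\subsection{Literature review}

\paragraph{Ridge regression and benign overfitting} The splitting of the spectrum at an index $k$ is due to \cite{BLLT}, and the form of the rate to \cite{TB}. Both were developed geometrically in \cite{LS,GLS}. We keep this splitting, and we use the bias--variance decomposition as in \cite{TB}. The kernel analyses in \cite{MKDM,BS} control the Gram matrix through its Hilbert--Schmidt norm. That is quick, but it requires a spectral condition stronger than the Dvoretzky--Milman condition used here. The recent paper \cite{ALSS} treats minimum $\ell_q$-norm interpolants; its weak-moment setting assumes independent coordinates.

\paragraph{Heavy-tailed Gram matrices} The estimate in Theorem~\ref{theo:gram} is essentially that of Gu\'edon, Litvak, Pajor and Tomczak-Jaegermann \cite{GLPT}, and their argument is the closest to ours. The plan of decoupling and then shrinking the supports goes back to \cite{Bou,ALPT} and also underlies \cite{MP,Tik}. Those proofs shrink the supports in blocks and discretize the sparse vectors at every scale. We shrink them one index at a time and replace the discretization by a classical comparison of norms of polynomials (Lemma~\ref{lem:poly}; see \cite{Bar}). We have not seen this combination elsewhere.

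\paragraph{Lower isomorphy} Proposition~\ref{prop:iso} is an instance of the small-ball method \cite{KM}, which was applied to interpolating estimators in \cite{CLG}. Comparing the covariance operator with its regularized empirical version is standard in the analysis of KRR with large $\lambda$; see \cite{CDV}.

\subsection{Structure of the paper}

Section~\ref{sec:tools} sets up the model and states the two tools. Section~\ref{sec:main} states the risk bound and checks that it implies the theorem of \cite{GLS}. Section~\ref{sec:proofs} contains the proofs.

\subsection{Notations}

We write $[N]=\{1,\dots,N\}$ and $L_q=L_q(\mu)$. The Euclidean, operator and Hilbert--Schmidt norms are $\norm\cdot_2$, $\norm\cdot_\op$ and $\norm\cdot_{HS}$, and $^\top$ denotes the adjoint. The letters $c,C$, and the constants implicit in $\lesssim$, depend only on the fixed parameters $p,\kappa,r,\kappa_\xi,\kappa_{DM},\vartheta$ introduced below. In \cite{GLS}, constants of this kind are called absolute.

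\section{Tools}\label{sec:tools}

\subsection{Reproducing Kernel Hilbert Spaces}

\paragraph{Structural aspect} Let $\cH$ be separable, with feature map $\phi$, so that $f(x)=\inr{f,\phi(x)}_\cH$. Let $X\sim\mu$ and assume $\bE\norm{\phi(X)}_\cH^2<\infty$. The operator $\Gamma=\bE[\phi(X)\otimes\phi(X)]$ satisfies $\norm f_{L_2}=\norm{\Gamma^{1/2}f}_\cH$. Its null space plays no role and is discarded.

Let $(\varphi_j)$ be an orthonormal basis of $\cH$ made of eigenvectors of $\Gamma$, with eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$. The $\varphi_j$ are also orthogonal in $L_2$, and $\norm{\varphi_j}_{L_2}^2=\sigma_j$. For a set of indices $J$, let $P_J$ be the orthogonal projection onto $\cH_J=\overline{\mathrm{span}}(\varphi_j:j\in J)$, and put $f_J=P_Jf$ and $\Gamma_J=\Gamma P_J$. The subscripts $1{:}k$ and $k{+}1{:}\infty$ stand for $[k]$ and its complement.

\begin{Assumption}\label{ass:design}
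For some $p>4$ and $\kappa\ge1$, every $f\in\cH$ satisfies $\norm f_{L_p}\le\kappa\norm f_{L_2}$.
\end{Assumption}

\paragraph{Statistical model and closed-form solution} The design operator is $\bX:f\mapsto(f(X_i))_{i\le N}$. Put $A=\bX\bX^\top+\lambda I_N$ and $\bxi=(\xi_i)_{i\le N}$. When $A$ is invertible, \eqref{eq:KRR} reads
\begin{equation}\label{eq:closed}
\hat f_\lambda=L(\bX f^*+\bxi),\qquad\text{where }L=\bX^\top A^{-1}.
\end{equation}

\begin{Assumption}\label{ass:noise}
The $\xi_i$ are i.i.d., centered, independent of the $X_i$, and have variance $\sigma_\xi^2$. For some $r>4$ and $\kappa_\xi$, we have $(\bE|\xi_1|^r)^{1/r}\le\kappa_\xi\sigma_\xi$.
\end{Assumption}

\paragraph{Key quantities} Fix $k\in\mathbb N$ and $\kappa_{DM}\in(0,1]$, and set
\[
T=\Tr(\Gamma_\tail),\qquad\Lambda=\lambda+T,\qquad\rho=\frac{\kappa_{DM}(4\lambda+T)}N\le\frac{4\Lambda}N .
\]
We assume throughout that $\Lambda>0$. Let $J_1=\{j\le k:\sigma_j\ge\rho\}$, $J_2=[k]\setminus J_1$, and $\tilde\Gamma^{-1/2}=\sum_{j\le k}\max(\sigma_j,\rho)^{-1/2}\varphi_j\otimes\varphi_j$. The rate of \cite{GLS} is
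\begin{align*}
r^*_{\lambda,k}={}&\sigma_\xi\sqrt{\frac{|J_1|}N}+\sigma_\xi\sqrt{\frac{\sum_{j\in J_2}\sigma_j}{4\lambda+T}}+\sigma_\xi\frac{\sqrt{N\Tr(\Gamma_\tail^2)}}{\lambda+T}\\
&+\norm{f^*_\tail}_{L_2}+\frac{2\lambda+3T}N\,\norm{\tilde\Gamma^{-1/2}f^*_{1:k}}_\cH .
\end{align*}
We also use two effective dimensions,
\[
t_k=|J_1|+\frac1\rho\sum_{j\in J_2}\sigma_j\le k,\qquad D=t_k+\frac{N^2\Tr(\Gamma_\tail^2)}{\Lambda^2}.
\]
The first line of $r^*_{\lambda,k}$ shows that $\sigma_\xi\sqrt{D/N}\lesssim r^*_{\lambda,k}$.

\subsection{A Dvoretzky--Milman theorem}

\begin{Theorem}\label{theo:gram}
For every $p>4$ there is $C_p\ge1$ with the following property. Let $z_1,\dots,z_N$ be independent random vectors in a separable Hilbert space, with $\bE|\inr{z_i,g}|^p\le\tau^p\norm g^p$ for all $i$ and all $g$. Let $Z:g\mapsto(\inr{z_i,g})_{i\le N}$, and let $G$ be the Gram matrix $ZZ^\top$ with its diagonal set to zero. Then, with probability at least $1-C_p/N$,
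\[
\norm G_\op\le C_p\Big(\max_{i\ne j}|\inr{z_i,z_j}|+\tau\sqrt N\,\norm Z_\op\Big).
\]
\end{Theorem}

We apply this to $z_i=P_\tail\phi(X_i)$. For $q\ge2$, let $\kappa_q\in[1,\infty]$ be the best constant in the inequality $\norm f_{L_q}\le\kappa_q\norm f_{L_2}$ on $\cH_\tail$. When $T>0$, define
\begin{equation}\label{eq:pDM}
\gamma=\bP\big(\exists i\le N:\ \norm{z_i}_\cH^2\notin[T/2,2T]\big),\qquad
p_{DM}=\gamma+N^2\inf_{q\ge2}\Bigg(\frac{16C_p\kappa_q^2\sqrt{\Tr(\Gamma_\tail^2)}}T\Bigg)^q .
\end{equation}

\begin{Corollary}\label{cor:DM}
Grant Assumption~\ref{ass:design}, and suppose that $T>0$ and $(16C_p\kappa)^2N\sigma_{k+1}\le T$. Then $\bX\bX^\top\succeq(T/4)I_N$ with probability at least $1-p_{DM}-C_p/N$.
\end{Corollary}

Under these hypotheses $\Tr(\Gamma_\tail^2)\le\sigma_{k+1}T$, so the choice $q=p$ gives $p_{DM}\le\gamma+CN^{2-p/2}$.

\subsection{Lower Isomorphy Property}

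\begin{Proposition}\label{prop:iso}
Grant Assumption~\ref{ass:design} and suppose that $t_k\le N/(64\kappa^4)$. Put $C_0=320\kappa^4$. With probability at least $1-16\kappa^4/N$,
\begin{equation}\label{eq:iso}
\norm f_{L_2}^2\le\frac{C_0}N\big(\norm{\bX f}_2^2+\Lambda\norm f_\cH^2\big)\qquad\text{for all }f\in\cH .
\end{equation}
\end{Proposition}

\section{Main Results}\label{sec:main}

\subsection{Our results}

\begin{Theorem}\label{theo:main}
Grant Assumptions~\ref{ass:design} and~\ref{ass:noise}, and fix $\vartheta>0$. There are constants $c,C>0$ with the following property. Let $\lambda\ge0$ and $k\in\mathbb N$ satisfy
\[
t_k\le cN\qquad\text{and}\qquad N\sigma_{k+1}\le c\,(\lambda+T).
\]
Then $\norm{\hat f_\lambda-f^*}_{L_2}\le C\,r^*_{\lambda,k}$ with probability at least
\[
1-p_{DM}\mathbf 1_{\{\lambda\le\vartheta T\}}-\frac CN-D^{-r/4}.
\]
\end{Theorem}

The condition $t_k\le cN$ holds whenever $k\le cN$, but it also allows $k$ to exceed $N$.

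\subsection{Comparison with previous results}

We check that Theorem~\ref{theo:main} implies \cite[Theorem 3]{GLS}. The rate is the same, so only the hypotheses and the probability need to be compared.

\paragraph{Hypotheses} That theorem assumes our Assumption~\ref{ass:noise}, a lower bound on $N$, the inequality $\sigma_1>\rho$, and the conditions $k\le cN$ and $N\sigma_{k+1}\le c(\lambda+T)$. Its Assumptions 2 and 3 give $\norm f_{L_p}\le\kappa'\norm f_{L_2}$ on each of $\cH_\tail$ and $\cH_{1:k}$, for some $p>4$ and $\kappa'$. These two spaces are orthogonal in $L_2$, so Assumption~\ref{ass:design} holds with $\kappa=\sqrt2\kappa'$. We do not use the other parts of those two assumptions, which bound $\max_i\norm{\Gamma^{1/2}z_i}_\cH$ and $\max_i\norm{\Gamma_{1:k}^{-1/2}P_{1:k}\phi(X_i)}_\cH$.

\paragraph{Probability} The failure probability in \cite{GLS} is a sum of non-negative terms. Three of them suffice to cover ours.
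\begin{itemize}
\item One term is $C/N$, as in our bound.
\item Another, $\bar p_{DM}$, is defined in \cite[Theorem 2]{GLS} according to whether $\lambda/T$ exceeds a fixed constant. Take $\vartheta$ to be that constant. If $\lambda>\vartheta T$, we have no corresponding term. If $\lambda\le\vartheta T$, then
\[
\bar p_{DM}\ge\bar\gamma+N^2\Bigg(\frac{\bar\kappa\,\log(N)\sqrt{\Tr(\Gamma_\tail^2)}}{\bar\delta\,T}\Bigg)^{q},
\]
where $q=2+\epsilon$, $\bar\kappa\ge\kappa_q$, $\bar\delta<1$ and $\bar\gamma$ are the parameters of \cite[Assumption 1]{GLS}. By that assumption, all the $\norm{z_i}_\cH^2/T$ lie within $1/100$ of $1$ with probability at least $1-\bar\gamma$, so $\gamma\le\bar\gamma$. Hence $p_{DM}\le\bar p_{DM}$ as soon as $\log N\ge16C_p\bar\kappa$.
\item The noise term derived in \cite[Section 6.1]{GLS} is $(C/\lfloor t(\square,\triangle)\rfloor)^{r/4}$, where the quantity $t(\square,\triangle)$ of that paper equals $t_k$. This term is at least $D^{-r/4}$.
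\end{itemize}
We do not reprove \cite[Theorem 2]{GLS} for moments of order $2<q\le4$. The risk bound does not need that case, since it assumes $4+\epsilon$ moments anyway.

\begin{Remark}[A misprint]\label{rem:misprint}
The statement of \cite[Theorem 3]{GLS} displays the noise term with $|J_1|+N\sum_{j\in J_2}\sigma_j/T$ in place of $t_k$. The two agree up to constants when $J_2=\emptyset$ or $\lambda\lesssim T$, and then Theorem~\ref{theo:main} gives the statement exactly as printed. In general, $T$ must be replaced there by $4\lambda+T$, as it is in the proof in \cite{GLS}.

To see this, let $\phi(X)=(\sqrt{\sigma_j}\varepsilon_j)_j$ with independent random signs $\varepsilon_j$. Take $k=\lfloor\sqrt N\rfloor$, $\sigma_1=1/2$, $\sigma_2=\dots=\sigma_k=1/(4k)$, and $N$ further eigenvalues equal to $1/(4N)$. Let $\lambda=N/16$, $f^*=0$, and let the noise be standard Gaussian. For large $N$, all the assumptions of \cite{GLS} hold, $J_1=\{1\}$ and $r^*_{\lambda,k}\lesssim N^{-1/2}$. The printed failure probability tends to $0$. However, given the design, $\inr{\hat f_\lambda,\varphi_1}_\cH$ is a centered Gaussian variable with variance
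\[
\norm{A^{-1}\bX\varphi_1}_2^2\ge\frac{N/2}{(N+\lambda)^2}\ge\frac1{8N}.
\]
So for every fixed $C$, the probability that $\norm{\hat f_\lambda}_{L_2}>Cr^*_{\lambda,k}$ stays bounded away from $0$.
\end{Remark}

\section{Proofs}\label{sec:proofs}

From now on we write $J=J_1$, so that $J^c=J_2\cup\{k+1,k+2,\dots\}$.

\subsection{Proof of Theorem~\ref{theo:main}}

Take $c=\min\{(64\kappa^4)^{-1},\,(1+\vartheta)^{-1}(16C_p\kappa)^{-2}\}$ and $b=\min\{1/4,\,\vartheta/(1+\vartheta)\}$.

\subsubsection{Stochastic argument}

Let $\Omega_0$ be the event on which \eqref{eq:iso} holds together with
\begin{gather}
A\succeq b\Lambda I_N,\label{eq:A}\\
\norm{\bX f^*_{J^c}}_2^2\le2N\norm{f^*_{J^c}}_{L_2}^2,\qquad
\norm{\Gamma_{J^c}^{1/2}\bX^\top}_{HS}^2\le2N\Tr(\Gamma_{J^c}^2).\label{eq:cheb}
\end{gather}
This event depends only on the design. Inequality \eqref{eq:iso} is provided by Proposition~\ref{prop:iso}.

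If $\lambda>\vartheta T$, then \eqref{eq:A} always holds, because $A\succeq\lambda I_N$. If $\lambda\le\vartheta T$, then $T>0$ and $N\sigma_{k+1}\le c(1+\vartheta)T$, so \eqref{eq:A} follows from Corollary~\ref{cor:DM}.

Each left-hand side in \eqref{eq:cheb} is a sum of $N$ independent copies of a variable $U\ge0$, namely $U=f^*_{J^c}(X)^2$ or $U=\sum_{j\notin J}\sigma_j\varphi_j(X)^2$. Each right-hand side is $2N\bE U$. Assumption~\ref{ass:design} and Minkowski's inequality give $(\bE U^2)^{1/2}\le\kappa^2\bE U$. By Chebyshev's inequality, each of the two bounds fails with probability at most $\kappa^4/N$. Altogether,
\[
\bP(\Omega_0^c)\le p_{DM}\mathbf 1_{\{\lambda\le\vartheta T\}}+C/N .
\]

\subsubsection{Deterministic argument}

We work on $\Omega_0$. By \eqref{eq:closed},
\begin{equation}\label{eq:decomp}
f^*-\hat f_\lambda=(f^*_J-L\bX f^*_J)+(f^*_{J^c}-L\bX f^*_{J^c})-L\bxi .
\end{equation}
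Let $v\in\bR^N$. Since $0\preceq\bX\bX^\top\preceq A$, we have $\norm{\bX Lv}_2\le\norm v_2$ and $\norm{Lv}_\cH^2\le v^\top A^{-1}v\le\norm v_2^2/(b\Lambda)$. Applying \eqref{eq:iso} to $Lv$ gives
\begin{equation}\label{eq:stable}
\norm{Lv}_{L_2}^2\le\frac{C_1}N\norm v_2^2,\qquad C_1=C_0(1+1/b).
\end{equation}

\paragraph{Bias on $\cH_J$} Put $w=A^{-1}\bX f^*_J$ and $g=f^*_J-\bX^\top w$, so that $g$ is the first term in \eqref{eq:decomp}. Then $\bX g=\lambda w$, and therefore $\inr{g,f^*_J}_\cH=\norm g_\cH^2+\lambda\norm w_2^2$. Using \eqref{eq:iso} and $\lambda\le\Lambda$,
\[
\frac N{C_0}\norm g_{L_2}^2\le\lambda^2\norm w_2^2+\Lambda\norm g_\cH^2\le\Lambda\inr{g,f^*_J}_\cH\le\Lambda\norm g_{L_2}\norm{\Gamma_J^{-1/2}f^*_J}_\cH .
\]
Hence $\norm g_{L_2}\le C_0(\Lambda/N)\norm{\tilde\Gamma^{-1/2}f^*_{1:k}}_\cH\lesssim r^*_{\lambda,k}$.

\paragraph{Bias on $\cH_{J^c}$} By \eqref{eq:stable} and \eqref{eq:cheb}, the second term in \eqref{eq:decomp} has $L_2$ norm at most $(1+\sqrt{2C_1})\norm{f^*_{J^c}}_{L_2}$. Since $\sigma_j<\rho$ on $J_2$,
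\[
\norm{f^*_{J^c}}_{L_2}\le\norm{f^*_{J_2}}_{L_2}+\norm{f^*_\tail}_{L_2}\le\rho\norm{\tilde\Gamma^{-1/2}f^*_{1:k}}_\cH+\norm{f^*_\tail}_{L_2}\lesssim r^*_{\lambda,k}.
\]

\subsubsection{The noise term}

Let $B=\Gamma^{1/2}L$, so that $\norm{L\bxi}_{L_2}=\norm{B\bxi}_\cH$. By \eqref{eq:stable}, $\norm B_\op^2\le C_1/N$. The operator $P_JB$ has rank at most $|J|$, and $P_{J^c}B=\Gamma_{J^c}^{1/2}\bX^\top A^{-1}$. So \eqref{eq:A} and \eqref{eq:cheb} give
\[
\norm B_{HS}^2\le\frac{C_1|J|}N+\frac{2N\Tr(\Gamma_{J^c}^2)}{b^2\Lambda^2}\lesssim\frac DN,
\]
where the last step uses $\sum_{j\in J_2}\sigma_j^2\le\rho^2t_k\le16\Lambda^2t_k/N^2$. The matrix $M=B^\top B$ therefore satisfies $\Tr M\lesssim D/N$ and $\norm M_{HS}\le\norm B_\op\norm B_{HS}\lesssim\sqrt D/N$.

Whittle's inequality \cite[Theorem 2]{Whi} states that, for $r\ge4$, independent centered variables $\xi_i$ and a deterministic matrix $M$,
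\[
\big(\bE|\bxi^\top M\bxi-\bE\,\bxi^\top M\bxi|^{r/2}\big)^{2/r}\le C(r)\,\norm M_{HS}\,\max_i(\bE|\xi_i|^r)^{2/r}.
\]
Apply it conditionally on the design, and use Markov's inequality at $\sqrt D$ times the right-hand side. With conditional probability at least $1-D^{-r/4}$,
\[
\norm{L\bxi}_{L_2}^2=\bxi^\top M\bxi\le\sigma_\xi^2\Tr M+C(r)\kappa_\xi^2\sigma_\xi^2\sqrt D\,\norm M_{HS}\lesssim\sigma_\xi^2\frac DN\lesssim(r^*_{\lambda,k})^2 .
\]
All three terms in \eqref{eq:decomp} are now bounded by a constant times $r^*_{\lambda,k}$. \qed

\subsection{Proof of Theorem~\ref{theo:gram}}

\begin{Lemma}\label{lem:poly}
Let $P$ be a homogeneous polynomial of degree $a$ on $\bR^n$, with $1\le n\le a$. Let $\nu$ be the uniform probability measure on the unit sphere $\mathbb S^{n-1}$. Then $\max_{\mathbb S^{n-1}}|P|\le2^a\norm P_{L_2(\nu)}$.
\end{Lemma}

\begin{proof}
These polynomials form a subspace of $L_2(\nu)$ of dimension $d=\binom{a+n-1}a\le4^a$. If $P_1,\dots,P_d$ is an orthonormal basis of it, then $\sum_lP_l(v)^2$ is the maximum of $Q(v)^2$ over its unit ball. The subspace and $\nu$ are invariant under the orthogonal group, so this quantity does not depend on $v\in\mathbb S^{n-1}$. Integrating over $v$ shows that it equals $d$.
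\end{proof}

Fix the parameters
\[
\alpha=\frac14+\frac1p<\frac12,\qquad\eta=\alpha p-2=\frac p4-1>0,\qquad m=\lceil2/\eta\rceil,
\]
and put $\beta=\max_{i\ne j}|\inr{z_i,z_j}|$. For disjoint non-empty sets $S,S'\subset[N]$, let $G_{S,S'}=(\inr{z_i,z_j})_{i\in S,j\in S'}$ and
\[
H(S,S')=\max_{v\in\bR^{S'},\,\norm v_2=1}\ \min_{i\in S}\,|(G_{S,S'}v)_i| .
\]
Let $h_a$ be the maximum of $H(S,S')$ over all such pairs with $|S'|\le|S|=a$, and set $h_a=0$ if there is no such pair.

\paragraph{A decoupling argument} Let $I$ be a uniformly random subset of $[N]$, and let $\Pi_I$ be the coordinate projection onto $\bR^I$. As $G$ has zero diagonal, $G=4\,\bE_I[\Pi_IG\Pi_{I^c}]$. Hence $\norm G_\op\le4\max_{S,S'}\norm{G_{S,S'}}_\op$, the maximum being over disjoint non-empty sets.

\paragraph{A deletion argument} Suppose that $|S'|\le|S|=a$ and $a>m$. Choose a unit vector $v$ with $\norm{G_{S,S'}v}_2=\norm{G_{S,S'}}_\op$, and then an index $i\in S$ that minimizes $|(G_{S,S'}v)_i|$. We get
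\[
\norm{G_{S,S'}}_\op^2=\norm{G_{S\setminus\{i\},S'}v}_2^2+(G_{S,S'}v)_i^2\le\norm{G_{S\setminus\{i\},S'}}_\op^2+h_a^2 .
\]
Since $G$ is symmetric, we may always delete an index from the larger of the two sets in this way. Repeat until both sets have at most $m$ elements. Each value of $a$ occurs at most once for each set, and the remaining block has norm at most $m\beta$. Therefore
\begin{equation}\label{eq:peel}
\norm G_\op^2\le16\Big(m^2\beta^2+2\sum_{m<a\le N}h_a^2\Big).
\end{equation}

\paragraph{Stochastic argument} Fix disjoint sets with $1\le|S'|\le|S|=a$, and condition on $(z_j)_{j\in S'}$. For $v\in\bR^{S'}$, put $g_v=\sum_{j\in S'}v_jz_j$, and let $R=\max_{\norm v_2=1}\norm{g_v}\le\norm Z_\op$. The function
\[
P(v)=\prod_{i\in S}\inr{z_i,g_v}=\prod_{i\in S}(G_{S,S'}v)_i
\]
is a homogeneous polynomial of degree $a$ in at most $a$ variables. By Lemma~\ref{lem:poly} and Jensen's inequality,
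\[
H(S,S')^{ap}\le\max_{\norm v_2=1}|P(v)|^p\le2^{ap}\int|P(v)|^p\,d\nu(v).
\]
For a fixed unit vector $v$, the $a$ factors of $P(v)$ are conditionally independent, and each has conditional $p$-th absolute moment at most $(\tau R)^p$. Thus
\[
\bE\big[H(S,S')^{ap}\,\big|\,(z_j)_{j\in S'}\big]\le(2\tau R)^{ap}.
\]
By Markov's inequality and $R\le\norm Z_\op$, for every $u>0$,
\[
\bP\big(H(S,S')>2u\tau\norm Z_\op\big)\le u^{-ap}.
\]

There are at most $(eN/a)^a$ subsets of $[N]$ of size at most $a$, hence at most $(eN/a)^{2a}$ pairs $(S,S')$. Taking $u=(eN/a)^\alpha$ and a union bound, we find that
\begin{equation}\label{eq:ha}
h_a\le2\tau\norm Z_\op\,(eN/a)^\alpha
\end{equation}
except with probability at most $(eN/a)^{-\eta a}$. The map $a\mapsto(eN/a)^a$ is increasing on $(0,N]$, and $\eta m\ge2$. So for $m<a\le N$ this probability is at most $(eN/m)^{-\eta m}\le(m/N)^2$. Consequently, \eqref{eq:ha} holds for all $m<a\le N$ with probability at least $1-m^2/N$. On that event, since $2\alpha<1$,
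\[
\sum_{m<a\le N}h_a^2\le4\tau^2\norm Z_\op^2\sum_{a\le N}(eN/a)^{2\alpha}\le\frac{4e}{1-2\alpha}\,\tau^2N\norm Z_\op^2 .
\]
Inserting this in \eqref{eq:peel} proves the theorem. \qed

\subsection{Auxiliary proofs}

\subsubsection{Proof of Corollary~\ref{cor:DM}}

Let $z_i=P_\tail\phi(X_i)$, and let $Z$, $G$ and $\beta$ be as above. Since $\inr{z_i,g}_\cH=g_\tail(X_i)$, Theorem~\ref{theo:gram} applies with $\tau=\kappa\sqrt{\sigma_{k+1}}$. By hypothesis, $C_p\tau\sqrt N\le\sqrt T/16$.

Let $q\ge2$. Conditioning on $z_1$ and then using Minkowski's inequality in $L_{q/2}$,
\[
\bE|\inr{z_1,z_2}_\cH|^q\le\kappa_q^q\,\bE\Big(\sum_{j>k}\sigma_j\varphi_j(X_1)^2\Big)^{q/2}\le\kappa_q^{2q}\,\big(\Tr(\Gamma_\tail^2)\big)^{q/2}.
\]
Use Markov's inequality, a union bound over pairs, and \eqref{eq:pDM}. With probability at least $1-p_{DM}$, we have $\beta\le T/(16C_p)$ and $T/2\le\norm{z_i}_\cH^2\le2T$ for all $i$. In that case $\norm Z_\op^2\le2T+\norm G_\op$. If the conclusion of Theorem~\ref{theo:gram} also holds, then
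\[
\norm G_\op\le\frac T{16}+\frac{\sqrt{T(2T+\norm G_\op)}}{16}\le\frac T{16}+\frac{3T+\norm G_\op}{32}.
\]
Hence $\norm G_\op\le T/4$, and $\bX\bX^\top\succeq ZZ^\top\succeq(T/2-T/4)I_N$. \qed

\subsubsection{Proof of Proposition~\ref{prop:iso}}

Let $R^2=N/(C_0\Lambda)$. Any $f$ with $\norm f_\cH\ge R\norm f_{L_2}$ satisfies \eqref{eq:iso}. By homogeneity, it remains to treat
\[
\cF=\{f\in\cH:\ \norm f_{L_2}=1,\ \norm f_\cH\le R\},
\]
which we may assume non-empty. Put $W=\inf_{f\in\cF}\sum_{i\le N}|f(X_i)|$. It suffices to show that $W\ge N/(4\kappa^2)$ with the stated probability, because then $\norm{\bX f}_2^2\ge W^2/N\ge N/C_0$ on $\cF$.

\paragraph{The mean of $W$} For $f\in\cF$, H\"older's inequality gives $\norm f_{L_1}\ge\norm f_{L_2}^3/\norm f_{L_4}^2\ge\kappa^{-2}$. Let $V=\sum_i\varepsilon_i\phi(X_i)$, where the $\varepsilon_i$ are independent random signs. Symmetrization and the contraction principle \cite[Chapter 11]{BLM} give
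\[
\frac N{\kappa^2}-\bE W\le\bE\sup_{f\in\cF}\sum_{i\le N}\big(\norm f_{L_1}-|f(X_i)|\big)\le2\,\bE\sup_{f\in\cF}\inr{V,f}_\cH .
\]
For $f\in\cF$ we have $\inr{V,f}_\cH\le\norm{\Gamma_J^{-1/2}V_J}_\cH+R\norm{V_{J^c}}_\cH$. Moreover $\bE\inr{V,\varphi_j}_\cH^2=N\sigma_j$, $|J|\le t_k$, and $\Tr(\Gamma_{J^c})\le\rho t_k+T\le5\Lambda$. Therefore
\[
\bE\sup_{f\in\cF}\inr{V,f}_\cH\le\sqrt{Nt_k}+R\sqrt{5N\Lambda}\le\frac N{8\kappa^2}+\frac N{8\kappa^2},
\]
and so $\bE W\ge N/(2\kappa^2)$.

\paragraph{The variance of $W$} Let $W^{(i)}$ be the value of $W$ when $X_i$ is replaced by an independent copy $X_i'$. Fix the sample and $\delta>0$, and choose $f\in\cF$ with $\sum_l|f(X_l)|\le W+\delta$. Then $W^{(i)}-W\le\delta+|f(X_i')|$. Since $\norm f_{L_2}=1$, integrating over $X_i'$ and letting $\delta\to0$ shows that $\bE(W^{(i)}-W)_+^2\le1$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} now yields
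\[
\Var W\le\sum_{i\le N}\bE(W^{(i)}-W)_+^2\le N .
\]
By Chebyshev's inequality, $\bP(W<N/(4\kappa^2))\le16\kappa^4/N$. \qed

\end{document}
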